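# The derived category of an algebra over an operad: a proof by lifting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Moerdijk proved that the modules over a cofibrant algebra over an admissible Σ-cofibrant operad form a model category, invariant under weak equivalences of algebras. We give a short, self-contained proof in full generality. We describe the maps out of the enveloping operad of a cell attachment and solve the lifting problems directly. The same argument gives invariance under change of operad and of base category.

## 1. Introduction

Let $\mathcal E$ be a bicomplete, cofibrantly generated, closed symmetric monoidal model category. Its unit $I$ need not be cofibrant. An operad $P$ in $\mathcal E$ is **Σ-cofibrant** if $I\to P(1)$ is a cofibration and $P(n)$ is a projectively cofibrant $\Sigma_n$-object for $n\ne1$.

A **module** over a $P$-algebra $A$ is an object $M$ with unital, associative and equivariant maps
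$$P(n)\otimes A^{\otimes i-1}\otimes M\otimes A^{\otimes n-i}\to M .$$
A map of algebras or modules is a fibration or weak equivalence if it is one in $\mathcal E$. It is a cofibration if it has the left lifting property against trivial fibrations. When these classes form a model structure, we call it *transferred*. The operad is *admissible* if its algebras have the transferred model structure.

The main theorem of Berger and Moerdijk [BM, Theorem 2.6] is the following.

**Theorem 1.** *Let $P$ be a Σ-cofibrant operad.*

*(a) For every cofibrant $P$-algebra $A$, the category $\mathrm{Mod}_P(A)$ has the transferred model structure.*

*(b) Every map $f:A\to B$ of cofibrant algebras induces a Quillen adjunction $f_!:\mathrm{Mod}_P(A)\rightleftarrows\mathrm{Mod}_P(B):f^*$. It is a Quillen equivalence if $f$ is a weak equivalence.*

They also assume that $P$ is admissible, which we do not need.

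### Previous proofs

Hinich [Hin] treated chain complexes, and Spitzweck [S] proved cofibrancy of enveloping algebras in general model categories. The difficulty is to control the enveloping operad $P_A$ when a cell is attached to $A$. There are two established methods.

* **Trees.** The proof in [BM] uses the decomposition of free operad extensions by coloured trees and their automorphism groups. This is [BM1, §5], corrected in the appendix of [BM]. Pavlov–Scholbach [PS] and Carmona [C] also use trees; see [C, §4.5] for modules.
* **The word-length filtration.** The shortest previous route I know uses the filtration of Elmendorf–Mandell [EM]. It is developed by Harper [Ha, Proposition 7.32], Fresse [F], White–Yau [WY] and Mandell [Ma, §6]. One builds a sequence of pushouts and identifies its colimit with the new enveloping operad. One then controls each layer with an equivariant pushout-product lemma and passage to coinvariants.

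To pass from enveloping algebras to modules, [BM] uses a further cell induction with the patching and telescope lemmas. That admissibility can be avoided is known from semi-model categories [S, F, C].

### What is new

The contribution is the proof of Theorem 1 in §§3–5. A map out of the enveloping operad of a cell attachment is a sequence $h_0,h_1,\dots$, in which each term has boundary values prescribed by the earlier ones. In a lifting problem, choosing the next term means lifting a cofibrant object through a trivial fibration.

This induction is the adjoint counterpart of the word-length filtration. It is simpler because trivial fibrations, unlike cofibrations, are detected after forgetting group actions and module structures. Consequently:

* there are no trees or filtration stages to construct, and no colimit of stages to identify;
* the ordinary pushout-product axiom suffices, with no equivariant version;
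* the passage to modules is one adjunction, with no patching or telescope lemma.

The only outside inputs are standard category theory and the textbook facts of §2. Section 6 derives the two companion theorems of [BM], without their left properness assumption. Section 7 is an independent supplement. It shows that in many categories admissibility alone, without Σ-cofibrancy, implies Theorem 1. I have not seen that statement elsewhere.

Several ingredients are borrowed. The formulas in §3 are classical [GJ, F, Ha], as is the presentation of a cell attachment by a reflexive coequalizer; we prove what we use. Moving a group action to the fibration side of an adjunction is the idea behind the equivariant lemmas of [BM2, §2.5]. The use of right modules for change of operad is due to Fresse [F].

## 2. Textbook facts

Write $[-,-]$ for the internal hom. For $u:X\to Y$ and $p:Z\to W$, put
$$\langle u,p\rangle:[Y,Z]\to[X,Z]\times_{[X,W]}[Y,W].$$
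For $k\geq1$, let $u^{\square k}:\partial_k\to Y^{\otimes k}$ be the iterated pushout product. Thus $\partial_k$ is the colimit, over nonempty $T\subseteq\{1,\dots,k\}$, of the tensor products $Y_T$ with $X$ in the positions of $T$ and $Y$ elsewhere.

**(M1)** If $u$ is a cofibration and $p$ a fibration, then $\langle u,p\rangle$ is a fibration, trivial if $u$ or $p$ is. If $u$ is a (trivial) cofibration, so is $u^{\square k}$. Both statements come from the pushout-product axiom.

**(M2)** If $I\to K$ is a cofibration, then $K\otimes-$ preserves (trivial) cofibrations. Indeed, $K\otimes u$ is a pushout of $u$ followed by $(I\to K)\,\square\,u$.

**(M3)** Objects with an action of a finite group have the projective model structure, with fibrations and weak equivalences detected in $\mathcal E$ [Hir, 11.6.1]. Restriction to a subgroup preserves (trivial) cofibrations, because its right adjoint is a finite product on underlying objects.

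**(M4)** The domains of the generating (trivial) cofibrations are small relative to all (trivial) cofibrations [Hov, 2.1.16].

**(M5)** Let $U$ be a monoid, and let $\mathcal I,\mathcal J$ be the generating cofibrations and trivial cofibrations of $\mathcal E$. Suppose that $U\otimes\mathcal I$ and $U\otimes\mathcal J$ permit the small object argument in $U$-modules, and that relative $(U\otimes\mathcal J)$-cell complexes are weak equivalences. Then these sets generate the transferred model structure [Hir, 11.3.2].

**(M6)** Quillen equivalences satisfy two-out-of-three. If a right Quillen functor preserves and reflects weak equivalences, the adjunction is a Quillen equivalence exactly when its unit is a weak equivalence on cofibrant objects [Hov, 1.3.15–16].

Formulas written with elements denote composites of structure maps and symmetries. Each variable occurs once on each side, so they make sense in $\mathcal E$. Groups act diagonally on tensor products and by conjugation on internal homs. Unspecified actions are trivial.

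## 3. Generators and relations

This section uses no homotopy theory. Let $F$ be the free $P$-algebra functor. Let $R$ be a right $P$-module, that is, a symmetric sequence with an action $R\circ P\to R$. For Theorem 1 only $R=P$ is needed.

Put
$$R(n;V)=\coprod_{k\ge0}R(n+k)\otimes_{\Sigma_k}V^{\otimes k}.$$
Composition into the last inputs gives a map $R(n;FV)\to R(n;V)$. For an algebra $A$, define the $\Sigma_n$-object
$$R_A(n)=\operatorname{coeq}\big(R(n;FA)\rightrightarrows R(n;A)\big),$$
using this map and the structure map $FA\to A$.

So $R_A(n)$ is generated by symbols $r(a_1,\dots,a_k)$: operations $r\in R(n+k)$ whose last $k$ inputs are filled from $A$. The relations say that an operation of $P$ in a filled input may be either composed with $r$ or evaluated in $A$. The sequence $P_A$ underlies the enveloping operad.

Filling further inputs gives **insertion** maps
$$R_A(n+k)\otimes_{\Sigma_k}A^{\otimes k}\to R_A(n),\qquad r(\mathbf b)(\mathbf a)=r(\mathbf a,\mathbf b),$$
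natural in $A$.

The canonical presentation $FFA\rightrightarrows FA\to A$ gives $P_A(0)=A$. For $A=FV$, the unit $V\to FV$ splits the defining coequalizer and gives $R_{FV}(n)=R(n;V)$. In particular $R_{F\emptyset}=R$.

Tensor powers preserve reflexive coequalizers and filtered colimits. Hence such colimits of algebras are computed in $\mathcal E$, and $A\mapsto R_A(n)$ preserves them.

**Lemma 2.** *The object $U_A=P_A(1)$ is a monoid acting on the right on $R_A(1)$. The category $\mathrm{Mod}_P(A)$ is the category of left $U_A$-modules, naturally in $A$.*

*Proof.* Put $r(\mathbf a)\cdot q(\mathbf b)=(r\circ_1q)(\mathbf b,\mathbf a)$. By the operad and right module axioms, this respects the relations and is associative, with unit $I\to P(1)\to U_A$.

By equivariance, an $A$-module structure is determined by $\Sigma_k$-invariant maps $P(1+k)\otimes M\otimes A^{\otimes k}\to M$. These form one map $P(1;A)\otimes M\to M$. Associativity for substitution into the $A$-inputs says that it factors through $U_A\otimes M$. Associativity for substitution into the $M$-input and the unit axiom say that the result is an action. ∎

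**Lemma 3.** *Insertion of elements of $Y$ gives an isomorphism*
$$\coprod_{k\ge0}R_A(n+k)\otimes_{\Sigma_k}Y^{\otimes k}\ \xrightarrow{\ \cong\ }\ R_{A\sqcup FY}(n).$$

*Proof.* For $A=FV$ this is the binomial expansion of $R(n;Y\sqcup V)$. Both sides preserve reflexive coequalizers in $A$, and every algebra is a reflexive coequalizer of free algebras. ∎

Given maps $u:X\to Y$ and $\alpha:X\to A$ in $\mathcal E$, the **cell attachment** $A[u]$ is the pushout of algebras $A\sqcup_{FX}FY$.

**Lemma 4.** *A $\Sigma_n$-map $h:R_{A[u]}(n)\to Z$ is the same as a sequence of $\Sigma_n\times\Sigma_k$-maps*
$$h_k:R_A(n+k)\otimes Y^{\otimes k}\to Z\qquad(k\ge0)$$
*such that, for $0\le j<k$,*
$$h_k(r;\,y_1,\dots,y_j,ux_{j+1},\dots,ux_k)=h_j\big(r(\alpha x_{j+1},\dots,\alpha x_k);\,y_1,\dots,y_j\big).\tag{$*_k$}$$
*The restriction of $h$ to $R_A(n)$ is $h_0$.*

*Proof.* The algebra $A[u]$ is the coequalizer of the two maps
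$$A\sqcup F(Y\sqcup X)\rightrightarrows A\sqcup FY$$
that fix $A$ and $Y$ and are given on $X$ by $u$ and by $\alpha$. The inclusion is a common section, so $R_{(-)}(n)$ preserves this coequalizer.

By Lemma 3, a map out of $R_{A\sqcup FY}(n)$ is a sequence $(h_k)$. By the same lemma, $R_{A\sqcup F(Y\sqcup X)}(n)$ is generated by the elements $r(\mathbf y,\mathbf x)$ with $r\in R_A(n+k)$. The two maps send such an element to $r(\mathbf y,u\mathbf x)$ and to $r(\alpha\mathbf x)(\mathbf y)$. So $(h_k)$ coequalizes them exactly when all $(*_k)$ hold. ∎

**The equations as boundary conditions.** Suppose that $k\ge1$ and that $h_0,\dots,h_{k-1}$ satisfy their equations. For nonempty $T$, define a map $R_A(n+k)\otimes Y_T\to Z$ as follows: insert $\alpha x_i$ into input $n+i$ for each $i\in T$, then apply $h_{k-|T|}$.

For $\emptyset\ne T'\subset T$, these maps are compatible with $Y_T\to Y_{T'}$. This is equation $(*_{k-|T'|})$, which by equivariance holds with the $x$'s in any positions. They therefore define a map
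$$b_k:R_A(n+k)\otimes\partial_k\to Z,$$
equivariant because the $h_j$ are. For an equivariant $h_k$, equation $(*_k)$ says exactly that **$h_k$ extends $b_k$**. The construction of $b_k$ is natural in $R$ and $Z$.

## 4. The lifting argument

As for $P$, call $P_A$ Σ-cofibrant if $I\to P_A(1)$ is a cofibration and $P_A(n)$ is $\Sigma_n$-cofibrant for $n\neq1$.

**Proposition 5.** *If $P_A$ is Σ-cofibrant and $u$ is a (trivial) cofibration, then $P_A(n)\to P_{A[u]}(n)$ is a (trivial) $\Sigma_n$-cofibration for every $n$.*

*Proof.* Let $p:Z\to W$ be a fibration of $\Sigma_n$-objects, with $u$ or $p$ trivial. By Lemma 4, a lifting problem against $p$ consists of a sequence $(w_k)$ with values in $W$ and a map $h_0:P_A(n)\to Z$ with $ph_0=w_0$. We must continue $h_0$ to a sequence satisfying $(*_k)$ and $ph_k=w_k$.

Suppose $h_0,\dots,h_{k-1}$ are chosen. Since $w$ satisfies $(*_k)$, the map $w_k$ extends $pb_k$. Thus $h_k$ is to be a $\Sigma_n\times\Sigma_k$-equivariant lift in
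$$\begin{array}{ccc}
&&[Y^{\otimes k},Z]\\[2pt]
&&\big\downarrow{\scriptstyle\langle u^{\square k},p\rangle}\\[2pt]
P_A(n+k)&\xrightarrow{\ (b_k,\,w_k)\ }&[\partial_k,Z]\times_{[\partial_k,W]}[Y^{\otimes k},W].
\end{array}$$
The vertical map is a trivial fibration by (M1). If $n+k\ge2$, then $P_A(n+k)$ is $\Sigma_n\times\Sigma_k$-cofibrant by (M3), so the lift exists. Otherwise $n=0$ and $k=1$. The problem is then to lift $P_A(1)\otimes u$ against $p$, which is possible by (M2). ∎

**Corollary 6.** *Let $P$ be Σ-cofibrant and let $A$ be a cofibrant algebra.*

*(a) $P_A$ is Σ-cofibrant.*

*(b) Every algebra map out of $A$ factors as a cofibration followed by a trivial fibration.*

*(c) If $f:A\to B$ is a cofibration and a weak equivalence, then $U_A\to U_B$ is a trivial cofibration in $\mathcal E$.*

*Proof.* A *(trivial) cell map* is a transfinite composite of cell attachments along (trivial) cofibrations. By adjunction it is a cofibration of algebras.

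Let $D\to D'$ be a (trivial) cell map with $P_D$ Σ-cofibrant. Proposition 5 and transfinite induction show that each $P_D(n)\to P_{D'}(n)$ is a (trivial) $\Sigma_n$-cofibration, and hence that $P_{D'}$ is Σ-cofibrant.

Taking $n=0$, we see that such cell maps are (trivial) cofibrations in $\mathcal E$. By (M4), the small object argument therefore applies to every map out of $D$. It gives a factorization as a cell map followed by a trivial fibration, and another as a trivial cell map followed by a fibration.

Apply this to $D=F\emptyset$, for which $P_D=P$. It shows that $A$ is a retract of the target of a cell map from $F\emptyset$. This gives (a), and then (b) by taking $D=A$.

For (c), factor $f$ as a trivial cell map $A\to B'$ followed by a fibration. The fibration is trivial by two-out-of-three, so $f$ is a retract of $A\to B'$. Hence $U_A\to U_B$ is a retract of the trivial cofibration $U_A\to U_{B'}$. ∎

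## 5. Proof of Theorem 1

**Lemma 7.** *Let $U$ be a monoid and $M$ a cofibrant left $U$-module. If a map $g$ of right $U$-modules is a trivial cofibration in $\mathcal E$, so is $g\otimes_UM$.*

*Proof.* Lifting $g\otimes_UM$ against a fibration $p$ is adjoint to lifting $M$ through the map of left $U$-modules $\langle g,p\rangle$. That map is a trivial fibration by (M1). ∎

*Proof of Theorem 1.* (a) By Corollary 6(a) and (M2), the functor $U_A\otimes-$ preserves (trivial) cofibrations. Colimits of $U_A$-modules are computed in $\mathcal E$. So relative cell complexes on $U_A\otimes\mathcal I$ are cofibrations in $\mathcal E$, and those on $U_A\otimes\mathcal J$ are trivial cofibrations. Now apply (M4), (M5) and Lemma 2. This also shows that cofibrant modules are cofibrant in $\mathcal E$.

(b) Restriction $f^*$ does not change underlying objects. It is therefore right Quillen, with left adjoint $U_B\otimes_{U_A}-$, and it preserves and reflects weak equivalences.

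Suppose that $f$ is a cofibration and a weak equivalence. For cofibrant $M$, the unit
$$M=U_A\otimes_{U_A}M\to U_B\otimes_{U_A}M$$
is a weak equivalence by Corollary 6(c) and Lemma 7. So $f$ induces a Quillen equivalence by (M6).

For a general weak equivalence $f$, we use K. Brown's factorization. By Corollary 6(b), factor $(f,\mathrm{id}):A\sqcup B\to B$ as a cofibration $(i,j):A\sqcup B\to D$ followed by a trivial fibration $\rho$. Both $i$ and $j$ are cofibrations and weak equivalences, so they induce Quillen equivalences. Since $\rho j=\mathrm{id}$, so does $\rho$. Hence so does $f=\rho i$. ∎

## 6. Change of operad and of base category

For any algebra $A$, the derived category is $\mathcal D_P(A)=\mathrm{Ho}\,\mathrm{Mod}_P(cA)$, where $cA\to A$ is a weak equivalence with cofibrant source. Every such resolution lifts through a fixed one that is a trivial fibration. By Theorem 1, $\mathcal D_P(A)$ is therefore independent of the resolution up to equivalence, and invariant under weak equivalences of algebras.

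The next two results give [BM, Theorems 2.12 and 2.14].

**Theorem 8.** *Let $\phi:P\to Q$ be a weak equivalence of Σ-cofibrant operads. For a cofibrant $P$-algebra $A$, the unit $A\to\phi^*\phi_!A$ is a weak equivalence, and*
$$\mathrm{Mod}_P(A)\rightleftarrows\mathrm{Mod}_Q(\phi_!A)$$
*is a Quillen equivalence. Consequently $\mathcal D_P(A)\simeq\mathcal D_Q(L\phi_!A)$ for every $P$-algebra $A$, and $\mathcal D_P(R\phi^*B)\simeq\mathcal D_Q(B)$ for every $Q$-algebra $B$.*

*Proof.* **Step 1.** Let $R\to S$ be a map of right $P$-modules that is a trivial $\Sigma_n$-cofibration in each arity $n$. We claim that $R_A\to S_A$ has the same property.

Passing to retracts, assume that $A$ is built by cell attachments $A_\beta\to A_{\beta+1}$ from $A_0=F\emptyset$. Use induction on the length of this sequence. Given a lifting problem for $R_A(n)\to S_A(n)$ against a fibration $p$, we choose compatible lifts on the objects $S_{A_\beta}(n)$. At $\beta=0$ we use the hypothesis, and at limit ordinals we take colimits.

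For $A_{\beta+1}=A_\beta[u]$, Lemma 4 presents the problem by sequences $(g_k)$ for $R$ and $(w_k)$ for $S$. The lift already chosen is $h_0$. Choose $h_1,h_2,\dots$ successively as equivariant diagonals in
$$\begin{array}{ccc}
R_{A_\beta}(n+k)&\xrightarrow{\ g_k\ }&[Y^{\otimes k},Z]\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
S_{A_\beta}(n+k)&\xrightarrow{(b_k,\,w_k)}&[\partial_k,Z]\times_{[\partial_k,W]}[Y^{\otimes k},W].
\end{array}$$
The square commutes because $w_k$ extends $pg_k$, the earlier $h_j$ extend the $g_j$, and $g$ satisfies $(*_k)$. The left map is a trivial cofibration by induction and (M3). The right map is a fibration by (M1). This proves the claim.

**Step 2.** Let $C\to I$ be the cofibrant resolution given by the unit axiom, so that $C\otimes K\to K$ is a weak equivalence for cofibrant $K$. Then $C\otimes\phi$ is a weak equivalence in arities other than $1$. It is also one in arity $1$, by Brown's lemma [Hov, 1.1.12]: the functor $C\otimes-$ on $I/\mathcal E$ sends trivial cofibrations to weak equivalences, so it preserves weak equivalences between cofibrant objects of $I/\mathcal E$.

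Choose a cylinder $C\sqcup C\rightarrowtail H\xrightarrow{\sim}C$ in $\mathcal E$. Form the mapping cylinder of right $P$-modules
$$S=(H\otimes P)\sqcup_{C\otimes P}(C\otimes Q).$$
It has maps $i:C\otimes P\to S$, $j:C\otimes Q\to S$ and $\rho:S\to C\otimes Q$, with $\rho i=C\otimes\phi$ and $\rho j=\mathrm{id}$.

Tensoring with $P(n)$ or $Q(n)$ takes (trivial) cofibrations to (trivial) $\Sigma_n$-cofibrations. This follows from (M1) by adjunction, or from (M2) when $n=1$. So $j$ is a trivial $\Sigma_n$-cofibration in each arity. Likewise $i$, being the composite
$$C\otimes P\to (C\otimes P)\sqcup (C\otimes Q)\to S,$$
is a $\Sigma_n$-cofibration in each arity. It is trivial by two-out-of-three.

**Step 3.** Let $M$ be a cofibrant $A$-module, and let $G$ be either of the functors
$$R\mapsto R_A(0),\qquad R\mapsto R_A(1)\otimes_{U_A}M .$$
By Step 1 and Lemma 7, $G(i)$ and $G(j)$ are weak equivalences. Hence so are $G(\rho)$ and $G(C\otimes\phi)=C\otimes G(\phi)$.

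Regard $Q$ as a right $P$-module. The natural map $Q_A\to Q_{\phi_!A}$ is an isomorphism for free $A$, and hence for all $A$ by reflexive coequalizers. So the two maps $G(\phi)$ are the units
$$A\to\phi^*\phi_!A,\qquad M\to U_{\phi_!A}\otimes_{U_A}M .$$
The algebra $\phi_!A$ is cofibrant because $\phi^*$ preserves trivial fibrations. All four objects are thus cofibrant in $\mathcal E$, by Corollary 6(a) and the proof of Theorem 1(a). By the unit axiom both units are weak equivalences, and (M6) gives the Quillen equivalence.

The first equivalence of derived categories follows by resolving $A$. For the second, $\phi^*$ preserves all weak equivalences, so $R\phi^*B\simeq\phi^*B$. Take a cofibrant resolution $A\to\phi^*B$. Its adjoint $\phi_!A\to B$ is a weak equivalence by two-out-of-three, so it is a cofibrant resolution of $B$. Apply the Quillen equivalence to this $A$. ∎

**Theorem 9.** *Let $\Phi:\mathcal E\rightleftarrows\mathcal E':\Psi$ be a symmetric monoidal Quillen adjunction between categories as in §1. Let $P$ be Σ-cofibrant and $A$ cofibrant. There is a Quillen adjunction*
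$$\mathrm{Mod}_P(A)\rightleftarrows\mathrm{Mod}_{\Phi P}(\Phi A),$$
*which is a Quillen equivalence if $(\Phi,\Psi)$ is. For arbitrary $A$, it gives an adjunction, respectively an equivalence, between $\mathcal D_P(A)$ and $\mathcal D_{\Phi P}(L\Phi A)$.*

*Proof.* As in [BM], both functors are lax symmetric monoidal, and the unit and counit are monoidal. This forces $\Phi$ to be strong monoidal [K]. The adjunction therefore lifts to $\Sigma_n$-objects, to algebras and to modules over monoids, with the same underlying functors.

Since $\Psi$ preserves trivial fibrations, $\Phi P$ is Σ-cofibrant and $\Phi A$ is cofibrant. Since $U_A$ is built from tensor products and colimits, $U_{\Phi A}=\Phi U_A$. This gives the adjunction on modules, which is Quillen because $\Psi$ is right Quillen.

A cofibrant module $M$ and a fibrant module $N$ have cofibrant and fibrant underlying objects. So if $(\Phi,\Psi)$ is a Quillen equivalence, a module map $\Phi M\to N$ is a weak equivalence exactly when its adjoint is. ∎

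## 7. Supplement: admissibility instead of Σ-cofibrancy

Consider the following condition on $\mathcal E$.

**(S)** If a coproduct of maps $g\sqcup g'$ is a weak equivalence, then so is $g$.

It holds in simplicial sets. It also holds whenever $\mathcal E$ is pointed, since $g$ is then a retract of $g\sqcup g'$. Under (S) there is an argument that does not use §4 at all. Mandell [Ma] uses a related summand argument when comparing categories of algebras.

**Theorem 10.** *Suppose that $\mathcal E$ is locally presentable and satisfies (S). Let $P$ be any admissible operad. Then $\mathrm{Mod}_P(A)$ has the transferred model structure for every algebra $A$, and weak equivalences between cofibrant algebras induce Quillen equivalences.*

*Proof.* The forgetful functor from algebras under $A$ to $A$-modules has a left adjoint $T_A$. It is given by the reflexive coequalizer
$$A\sqcup F(U_A\otimes M)\rightrightarrows A\sqcup FM\to T_AM,$$
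which identifies the action of $U_A$ in $M$ with its action in $A\sqcup FM$.

Lemma 3 with $n=0$ decomposes the first two terms by the number $k$ of free generators. Both maps respect this decomposition. For $k=1$ they form the canonical presentation $U_A\otimes U_A\otimes M\rightrightarrows U_A\otimes M$ of $M$. Hence $T_AM$ has a coproduct decomposition in $\mathcal E$, natural in $(A,M)$, with $M$ as one summand.

Suppose a module map $g$ has the left lifting property against fibrations. By adjunction and admissibility, $T_Ag$ is a trivial cofibration of algebras. So $g$ is a weak equivalence by (S). All objects of $\mathcal E$ are small, so (M5) gives the model structure.

Now let $f:A\to B$ be a trivial cofibration of algebras. Comparing right adjoints gives $T_Bf_!M=B\sqcup_AT_AM$. Thus $T_AM\to T_Bf_!M$ is a pushout of $f$, and so a weak equivalence. By (S), its summand $M\to f^*f_!M$ is a weak equivalence. Conclude by (M6) and Brown's factorization, as in §5. ∎
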